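\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\cA}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\title[The Exact Number of Isotopy Types for Near-Circuits]{Sign Words, and the Exact Number of Real Isotopy Types for Near-Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a real exponential sum in $n$ variables with $n+3$ terms whose exponent vectors affinely span $\R^n$. Rojas and Rusek proved that, once the exponents and the signs of the coefficients are fixed, the smooth real zero sets of such sums have $O(n^2)$ isotopy types. We show that the true maximum is $\lfloor 3n/2\rfloor$ for $n\geq 4$, and $2$, $4$, $5$ for $n=1,2,3$. We also list all the isotopy types that occur for any exponents and any signs. There are $\frac58n^2+O(n)$ of them, and the Betti numbers of the regions $g>0$ and $g<0$ tell them apart. The main step is a global change of variables that splits $g$ into a quadratic form and a function of one variable.
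\end{abstract}

\maketitle

\section{Introduction}
Hilbert's 16th Problem asks which shapes the real zero set of a polynomial of given degree can take. Fewnomial Theory \cite{Kho} suggests asking the same question with the number of terms in place of the degree. The answer is understood when there are at most two more terms than variables (see, e.g., \cite{BRS,BCD}). Here we answer the question completely in the next case, that of \emph{near-circuits}.

Let $\cA\in\R^{n\times t}$ have distinct columns $a_1,\ldots,a_t$, and let
\[ g(y):=\sum_{j=1}^t c_je^{a_j\cdot y},\qquad y\in\R^n,\quad c_j\in\R\setminus\{0\}. \]
We call $\cA$ the \emph{spectrum} of $g$ and $\sigma:=(\sign c_1,\ldots,\sign c_t)$ its \emph{sign vector}, and we write $d(\cA)$ for the dimension of $\conv\{a_1,\ldots,a_t\}$. The real zero set $Z_\R(g)$ is \emph{smooth} if $\nabla g$ vanishes nowhere on it. Its \emph{sides} are the sets $\{g>0\}$ and $\{g<0\}$. Two subsets of $\R^n$ are \emph{isotopic} if a continuous family of homeomorphisms of $\R^n$, starting at the identity, carries one onto the other. Finally, $\cA$ is \emph{combinatorially simplicial} if the columns lying on each proper face of the convex hull are affinely independent. For integral $\cA$, the substitution $x_i=e^{y_i}$ identifies $Z_\R(g)$ with the positive zero set of a Laurent polynomial with $t$ terms.

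\begin{thm}\label{thm:main}
Suppose $t=n+3$ and $d(\cA)=n$, and fix $\cA$ and $\sigma$.
\begin{enumerate}
\item If $n\geq 2$, the smooth sets $Z_\R(g)$ have at most $\max\{n+2,\lfloor 3n/2\rfloor\}$ isotopy types.
\item If $\cA$ is combinatorially simplicial (which is automatic for $n=1$), they have at most $\lfloor (n+3)/2\rfloor$ isotopy types.
\end{enumerate}
For every $n$ in its range, each bound is attained by some $\cA\in\Z^{n\times(n+3)}$ and some $\sigma$.
\end{thm}

We prove Theorem \ref{thm:main} in Section \ref{sec:count}. The best previous bound we know of is $\frac12n^2+\frac32n+6$, due to Rojas and Rusek \cite[Thm.\ 1.1]{RR}. It improved an $O(n^6)$ bound for certain integral spectra from \cite{DRRS}. Both bounds come from counting the chambers of a reduced $\cA$-discriminant. Deng, Rojas, and Telek \cite{DRT} later gave conditions on $(\cA,\sigma)$ that force the chamber structure to be simple. The related problem of bounding the number of connected components was studied in \cite{FNR,BHT}, and Deng, Rojas, and Russell \cite{DRR} obtained the optimal bound $3$ for near-circuits.

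Theorem \ref{thm:main} comes with a classification. A \emph{word} will be a finite alternating sequence $W$ of the signs $+$ and $-$. We write $|W|$ for its length and $m_\pm(W)$ for the number of letters of each sign. A \emph{subword} is a subsequence that is itself a word. The \emph{word of} a sequence, or of a function on an interval, is obtained by listing its signs from left to right and then deleting zeros and repetitions. For $|W|=r+1$, let $P_W(x)$ be the one of the two polynomials $\pm(x-1)\cdots(x-r)$ whose word is $W$. We define three families of hypersurfaces in $\R^n$:
\begin{align*}
C_k&:=\{y_1^2+\cdots+y_{k+1}^2=1\},\\
X_{p,q}(W)&:=\{(x,v,w)\in\R\times\R^p\times\R^q \mid |v|^2-|w|^2=P_W(x)\},\quad p+q=n-1,\\
Y_q(m)&:=\{(x,z,w)\in\R\times\R\times\R^q \mid e^z-|w|^2=P_{W_m}(x)\}\times\R^{n-q-2}.
\end{align*}
Here $W_m:=(+-\cdots-+)$ has $m$ plus signs, and $C_{-1}=S^{-1}=\emptyset$. We let $\bigvee_mS^k$ denote a bouquet of $m$ spheres of dimension $k$.

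\begin{thm}\label{thm:class}
Suppose $t=n+3$, $d(\cA)=n$, and $Z_\R(g)$ is smooth. Then $Z_\R(g)$ is smoothly isotopic to one of the following hypersurfaces, whose sides have the homotopy types shown.
\begin{enumerate}
\item[(a)] A hyperplane. Both sides are contractible.
\item[(b)] $C_k$ with $-1\leq k\leq n-1$. The sides are $S^k$ and a point.
\item[(c)] $X_{p,q}(W)$ with $2\leq m_+\leq p+2$ and $2\leq m_-\leq q+2$, where $m_\pm=m_\pm(W)$. The sides are $\bigvee_{m_--1}S^p$ and $\bigvee_{m_+-1}S^q$.
\item[(d)] $Y_q(m)$ with $3\leq m\leq\min\{n-q,q+3\}$. The sides are $\bigvee_{m-1}S^q$ and a point.
\end{enumerate}
All of these occur, with integral $\cA$. Two of them are isotopic if and only if their sides, taken in a suitable order, have the same Betti numbers. The total number of isotopy types is $(5n^2+6n+16)/8$ for even $n$ and $(5n^2+8n+19)/8$ for odd $n$.
\end{thm}

So the count is quadratic only when the spectrum is allowed to vary. In fact, a linear bound survives when the sign vector is not fixed. We do not claim that the next bound is sharp.

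\begin{cor}\label{cor:signs}
Fix $\cA\in\R^{n\times(n+3)}$ with $d(\cA)=n$, and allow all sign vectors. Then the smooth sets $Z_\R(g)$ have at most $\frac52n+2$ isotopy types.
\end{cor}

Theorem \ref{thm:class} and Corollary \ref{cor:signs} are also proved in Section \ref{sec:count}. We now describe the invariant behind these results.

\subsection{Replacing Chambers by Sign Words}
Let $J_\pm:=\{j\mid\sigma_j=\pm1\}$, $t_\pm:=\#J_\pm$, and $\cA_\pm:=\{a_j\mid j\in J_\pm\}$. Let $\hA$ be $\cA$ with a row of ones added on top, and let $\odot$ denote the coordinatewise product.

\begin{dfn}
Set $K:=\{u\in\R^t\mid u\geq0,\ \hA(\sigma\odot u)=0\}$. We call $(\cA,\sigma)$ \emph{interlaced} if $K$ contains a vector with all entries positive. Equivalently, the relative interiors of $\conv\cA_+$ and $\conv\cA_-$ meet. We call $(\cA,\sigma)$ \emph{crossing} if it is interlaced, $t=n+3$, $d(\cA)=n$, and each of $\cA_+$ and $\cA_-$ is affinely independent. \dia
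\end{dfn}

The crossing case is the essential one. There $K$ is a $2$-dimensional pointed cone. Choose a segment $u(s)$, $-1\leq s\leq1$, joining its two boundary rays. We can write
\[ u_j(s)=\rho_j(1-\theta_js),\qquad \rho_j>0,\quad -1\leq\theta_j\leq1, \]
and both $-1$ and $1$ occur among the $\theta_j$.

\begin{dfn}\label{dfn:word}
Let $(\cA,\sigma)$ be crossing. An end $s=\pm1$ of the segment is \emph{pure, with sign $\eps$}, if $\sigma_j=\eps$ for all $j$ such that $u_j$ vanishes at that end. Otherwise the end is \emph{mixed}. With $0\log0:=0$, put
\[ \phi_c(s):=\sum_{j=1}^t\sigma_ju_j(s)\log\frac{u_j(s)}{|c_j|}. \]
List the sign of the left end (if it is pure), then the signs of $\phi_c$ on $(-1,1)$, then the sign of the right end (if it is pure). The word of this list is the \emph{sign word} $W(g)$. \dia
\end{dfn}

Since $\sum\sigma_ju_j=0$ on $K$, the sum defining $\phi_c$ is homogeneous of degree $1$ in $u$. So neither $W(g)$ nor the presence of a multiple zero of $\phi_c$ depends on the segment chosen, except that reversing the segment reverses the word.

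For smooth functions $g$ and $h$ on $\R^n$, we write $g\sim h$ if $g\circ\Phi=\kappa h$ for some diffeomorphism $\Phi$ of $\R^n$ and some smooth function $\kappa>0$.

\begin{thm}\label{thm:reduce}
Let $(\cA,\sigma)$ be crossing, and set $p:=t_+-2$ and $q:=t_--2$. Then
\[ g\sim|v|^2-|w|^2-\psi(x),\qquad (x,v,w)\in\R\times\R^p\times\R^q, \]
where $\psi$ is real analytic, is constant or has finitely many critical points, and has word $W(g)$. Moreover, $Z_\R(g)$ is smooth if and only if $\phi_c$ has no multiple zero in $(-1,1)$, and in that case $Z_\R(g)$ is smoothly isotopic to $X_{p,q}(W(g))$.
\end{thm}

We prove Theorem \ref{thm:reduce} in Section \ref{sec:reduce}.

\begin{ex}
Consider $(x_1-2)^2+(x_2-3)^2-\gamma$ on the positive quadrant, with $\gamma<13$. The spectrum is $\{0,e_1,e_2,2e_1,2e_2\}$, as in \cite{RR}, and $\sigma=(1,-1,-1,1,1)$. We may take $u(s)=(2,\,2-2s,\,2+2s,\,1-s,\,1+s)$. Both ends are mixed, and $\phi_c$ is an affine function minus $(1-s)\log(1-s)+(1+s)\log(1+s)$. It is therefore concave, so up to reversal the possible words are $(-)$, $(-+-)$, $(+-)$, and $(+)$. They give the empty set, an oval, one arc, and two arcs, which are realized by $\gamma=-1,1,6,12$. \dia
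\end{ex}

To relate this to discriminants, let the columns of $B$ be a basis for the nullspace of $\hA$, and write $\sigma\odot u=\lambda B^\top$. Then $\phi_c=\lambda\cdot\big(\xi(\lambda)-(\mathrm{Log}|c|)B\big)$, where $\xi(\lambda)=(\mathrm{Log}|\lambda B^\top|)B$ is the Horn--Kapranov parametrization of the reduced contour \cite{Kap,RR}. The normal to the contour at $\xi(\lambda)$ is $\lambda$. So the zeros of $\phi_c$ are the tangent lines to the signed contour that pass through the point $(\mathrm{Log}|c|)B$. Theorem \ref{thm:reduce} says that these tangent lines, together with the signs between them, already determine the isotopy type. This is why we never need to count chambers.

There are three ingredients. The first is a rule of signs for $\phi_c$ (Section \ref{sec:rule}), a close relative of the rules of Bihan, Dickenstein, and Forsg{\aa}rd for systems supported on circuits \cite{BD,BDF}. The second is a global Morse lemma for convex functions, applied separately to the positive and negative parts of $g$ (Section \ref{sec:morse}). It removes any need to control roots at infinity. The third is the passage from $\psi$ to $\phi_c$, an instance of Toland's duality for differences of convex functions \cite{Tol}. The underlying duality between exponential sums and relative entropy is familiar from the work of Chandrasekaran and Shah \cite{CS}.

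\section{A Rule of Signs for Sign Words}\label{sec:rule}
We start with the functions that occur as $\phi_c$.

\begin{lemma}\label{lem:rule}
Let $N\geq1$ and $-1\leq\tau_1<\cdots<\tau_N\leq1$. Let $M_1,\ldots,M_N$ be nonzero reals with $V$ sign changes such that
\begin{equation}\label{eq:mom}
\sum M_i=\sum M_i\tau_i=0,
\end{equation}
and let $\phi$ be the sum of an affine function and
\begin{equation}\label{eq:phi0}
\phi_0(s):=\sum_{i=1}^NM_i(1-\tau_is)\log(1-\tau_is).
\end{equation}
Then $\phi''$ has at most $V-2$ zeros in $(-1,1)$, counted with multiplicity. In particular $V\geq2$. If there are exactly $V-2$ zeros, then $\phi''(s)$ has the sign of $M_N$ for $s$ just below $1$.
\end{lemma}

\begin{proof}
The rational function $R(\tau):=\sum M_i/(\tau-\tau_i)$ has exactly $N$ zeros on the Riemann sphere. By \eqref{eq:mom},
\[ R(1/s)=s\sum\frac{M_i}{1-\tau_is}=s^3\sum\frac{M_i\tau_i^2}{1-\tau_is}=s^3\phi''(s). \]
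So if $\phi''$ has $\nu$ zeros in $(-1,1)$, then $R$ has $\nu+3$ zeros on the real arc $\{|\tau|>1\}\cup\{\infty\}$. Also, $R$ has a zero in each of the $N-1-V$ intervals $(\tau_i,\tau_{i+1})$ with $M_iM_{i+1}>0$. Hence $\nu+3+N-1-V\leq N$. If equality holds, $R$ has no zero in $(\tau_N,1]$, so it has the sign of $M_N$ just to the right of $1$.
\end{proof}

Now let $(\cA,\sigma)$ be crossing. Define the \emph{mass} at $\tau\in[-1,1]$ to be $M(\tau):=\sum_{\theta_j=\tau}\sigma_j\rho_j$. Let $W_\sigma$ be the word of the masses, listed by increasing $\tau$. Since $\sum\sigma_ju_j(s)=0$ for all $s$, the nonzero masses satisfy \eqref{eq:mom}. With these masses in \eqref{eq:phi0},
\begin{equation}\label{eq:ell}
\phi_c=\phi_0+\ell_c,\qquad \ell_c(s):=\sum_j\sigma_j\rho_j(1-\theta_js)\log\frac{\rho_j}{|c_j|}.
\end{equation}
The $\theta_j$ are not all equal, so $\ell_c$ runs through all affine functions as the $|c_j|$ vary. At a pure end with sign $\eps$ the mass has sign $\eps$. Therefore
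\begin{equation}\label{eq:slope}
\phi_c'\to\eps\cdot\infty\ \text{ at a pure right end},\qquad \phi_c'\to-\eps\cdot\infty\ \text{ at a pure left end}.
\end{equation}

\begin{prop}\label{prop:word}
Let $(\cA,\sigma)$ be crossing, with $\mu$ mixed ends. If $W_\sigma$ is empty then $\mu=2$, $\phi_c$ is affine, and $|W(g)|\leq2$. Otherwise $W(g)$ is a subword of $W_\sigma$, and $|W(g)|\leq\nu+3$, where $\nu$ is the number of distinct zeros of $\phi_0''$ in $(-1,1)$. In either case:
\begin{enumerate}
\item $m_+(W(g))\leq t_+$ and $m_-(W(g))\leq t_-$.
\item $|W(g)|\leq n+3-\mu$.
\item If $\mu=2$ then $|W(g)|\leq2\min\{t_+,t_-\}-1$, and equality forces $W(g)=W_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The first sentence is clear. So let $|W_\sigma|=V+1\geq3$ and $|W(g)|=r+1$. Every word of length at most $V$ is a subword of $W_\sigma$, so we may assume $r\geq2$.

The letters of $W(g)$ are signs of $\phi_c$ at increasing points of $(-1,1)$, except that the first and last letters may come from pure ends. Apply the Mean Value Theorem between consecutive points, and use \eqref{eq:slope} at the pure ends. This gives $r$ increasing points at which the signs of $\phi_c'$ are the last $r$ letters of $W(g)$. A second application gives $r-1$ increasing points at which the signs of $\phi_c''$ are the last $r-1$ letters. So $r-2\leq\nu\leq V-2$, by Lemma \ref{lem:rule}. If $r=V$, then $\phi_c''$ has no zero to the right of these points. Lemma \ref{lem:rule} then shows that $W(g)$ and $W_\sigma$ have the same last letter, so they are equal. Thus $W(g)$ is always a subword of $W_\sigma$.

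For (1), each positive (resp.\ negative) mass involves an index in $J_+$ (resp.\ $J_-$). For (2), at most $n+3-\mu$ of the $\theta_j$ are distinct. For (3), say $t_-\leq t_+$. Each mixed end uses an index in $J_-$, so at most $t_--2$ negative masses lie in $(-1,1)$. Each of these takes part in at most two sign changes, and a negative mass at $\pm1$ takes part in at most one. So $V\leq2t_--2$. When $W_\sigma$ is empty, (1)--(3) follow from $|W(g)|\leq2$ and $t_\pm\geq2$.
\end{proof}

\section{Convexity, Morse Theory, and Normal Forms}\label{sec:morse}
We need the following global form of the Morse Lemma with parameters.

\begin{lemma}\label{lem:morse}
Let $F(x,y)$ be real analytic on $\R^k\times\R^p$. Suppose that, for each $x$, the function $F(x,\cdot)$ has positive definite Hessian everywhere and tends to $+\infty$ at infinity. Then $f(x):=\min_yF(x,y)$ is real analytic, and there is a diffeomorphism $(x,y)\mapsto(x,v)$ of $\R^k\times\R^p$ under which $F=f(x)+|v|^2$.
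\end{lemma}

\begin{proof}
The minimizer is unique, and it is analytic in $x$ by the Implicit Function Theorem. So $f$ is analytic, and we may assume that the minimizer is $y=0$. By Taylor's formula, $G:=F-f$ equals $y^\top Q(x,y)y$ with $Q$ smooth and positive definite. Put $v_0:=Q^{1/2}y$, so that $G=|v_0|^2$. The map $(x,y)\mapsto(x,v_0)$ is a diffeomorphism near $\{y=0\}$. By convexity, the sets $\{G(x,\cdot)<\delta\}$ shrink to $0$ as $\delta\to0$, locally uniformly in $x$. So for some smooth $\delta(x)>0$, this map takes $\{G<2\delta(x)\}$ diffeomorphically onto $\{|v_0|^2<2\delta(x)\}$.

Glue the Euler field $\sum_i v_{0,i}\,\partial/\partial v_{0,i}$ to $2G\,\nabla_yG/|\nabla_yG|^2$ by a partition of unity. We get a vector field $\Xi$, tangent to the fibers $x=\mathrm{const}$, that satisfies $\Xi G=2G$ and equals the Euler field on $\{G<\delta(x)\}$. Its flow $\Xi^r$ multiplies $G$ by $e^{2r}$. Since $G$ is proper on each fiber, the flow is complete. For each $r$, the formula $v:=e^r\,v_0\circ\Xi^{-r}$ gives a diffeomorphism from $\{G<e^{2r}\delta(x)\}$ onto $\{|v|^2<e^{2r}\delta(x)\}$ with $G=|v|^2$. These maps agree on their common domains, and their union is the required diffeomorphism.
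\end{proof}

The next two results hold for any number of terms. Note that translating $\cA$, or applying an invertible linear map to it, replaces $g$ by a function $\sim g$ and does not change $K$.

\begin{thm}\label{thm:normal}
Suppose $d(\cA)=n$ and $(\cA,\sigma)$ is interlaced. Let $d_\pm:=\dim\conv\cA_\pm$ and $d_0:=d_++d_--n$. Then $0\leq d_0\leq t-n-2$, and $d_0=t-n-2$ exactly when both $\cA_+$ and $\cA_-$ are affinely independent. Furthermore, for some real analytic $\psi$,
\[ g\sim|v|^2-|w|^2-\psi(x),\qquad (x,v,w)\in\R^{d_0}\times\R^{d_+-d_0}\times\R^{d_--d_0}. \]
\end{thm}

\begin{proof}
Translate $\cA$ so that $0$ lies in the relative interiors of both $\conv\cA_+$ and $\conv\cA_-$. Let $L_\pm$ be the linear span of $\cA_\pm$, and let $L:=L_+\cap L_-$. Since $L_++L_-=\R^n$, we have $\dim L=d_0$. The assertions about $d_0$ now follow from $d_\pm\leq t_\pm-1$.

Extend a basis of $L$ to a basis of $L_+$ and to a basis of $L_-$. Together these vectors form a basis of $\R^n$, and their inner products with $y$ give coordinates $(x,y_+,y_-)$. The function
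\[ F_\pm:=\log\sum_{j\in J_\pm}|c_j|e^{a_j\cdot y} \]
depends only on $(x,y_\pm)$. Its Hessian in these variables is the covariance matrix of a probability distribution with support $\cA_\pm$. This is positive definite because $\cA_\pm$ affinely spans $L_\pm$. Also, $F_\pm\to+\infty$ as $|(x,y_\pm)|\to\infty$, because $0$ is interior to $\conv\cA_\pm$ in $L_\pm$. Lemma \ref{lem:morse}, applied once to $y_+$ and once to $y_-$, gives global coordinates $(x,v,w)$ with
\[ F_+=f_+(x)+|v|^2,\qquad F_-=f_-(x)+|w|^2,\qquad f_\pm(x):=\min_{y_\pm}F_\pm. \]
Finally, $g=e^{F_+}-e^{F_-}$ is a smooth positive multiple of $F_+-F_-$. So we may take $\psi:=f_--f_+$.
\end{proof}

When $(\cA,\sigma)$ is not interlaced, $g$ is monotone in some direction. Separating hyperplanes were used in this way in \cite{FT,DRT}.

\begin{lemma}\label{lem:sep}
Suppose $(\cA,\sigma)$ is not interlaced and both signs occur in $\sigma$. Let $S$ be the union of the supports of the vectors in $K$, and let $g_S:=\sum_{j\in S}c_je^{a_j\cdot y}$.
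\begin{enumerate}
\item If both signs occur outside $S$, then $g\sim y_n$.
\item If $\sigma_j=1$ for all $j\notin S$, then $S$ is the set of indices of the columns on some nonempty proper face of the convex hull. After an affine change of $\cA$, the sum $g_S$ depends only on $y':=(y_1,\ldots,y_{n-1})$, and $g\sim e^z+g_S(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tucker's theorem \cite{Tuc} states that, for any linear subspace $E\subseteq\R^t$, there are nonnegative vectors in $E$ and in $E^\perp$ whose sum has all entries positive. Apply it to $E=\sigma\odot\ker\hA$. We obtain an affine function $h$ with $h(a_j)=0$ for $j\in S$ and $\sigma_jh(a_j)>0$ for $j\notin S$. The function $h$ is not constant, so after an affine change of $\cA$ we may assume it is the last coordinate. Then $g_S$ does not depend on $y_n$, and $\partial g/\partial y_n>0$.

In case (1), $g(y',\cdot)$ maps $\R$ onto $\R$, so $(y',g)$ is a global coordinate system. In case (2), $g-g_S$ maps each line $y'=\mathrm{const}$ onto $(0,\infty)$. So $y'$ and $z:=\log(g-g_S)$ are global coordinates.
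\end{proof}

Next we identify the zero sets of these normal forms. Each of $C_k$, $X_{p,q}(W)$, $Y_q(m)$, and a hyperplane is invariant under some reflection of $\R^n$. Also, every orientation-preserving diffeomorphism of $\R^n$ is smoothly isotopic to the identity \cite[\S6]{Mil}. So to show that a set is smoothly isotopic to one of these models, it is enough to carry it onto the model by any diffeomorphism of $\R^n$. Two simple cases will recur:
\begin{itemize}
\item[$(*)$] The graph of a smooth function on $\R^{n-1}$ is isotopic to a hyperplane. If $w\in\R^k$ and $\kappa>0$ is a smooth function of the remaining variables, then $\{|w|^2=\kappa\}$ is isotopic to $C_{k-1}$, by rescaling $w$.
\end{itemize}

\begin{lemma}\label{lem:models}
Let $\psi:\R\to\R$ be real analytic, and assume it is zero or has finitely many zeros. Let $h:=|v|^2-|w|^2-\psi(x)$, with $v\in\R^p$ and $w\in\R^q$.
\begin{enumerate}
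\item If all zeros of $\psi$ are simple and $\psi$ has word $W$, then $\{h=0\}$ is isotopic to $X_{p,q}(W)$. The isotopy type of $X_{p,q}(W)$ is unchanged when $W$ is reversed, and when $(p,q,W)$ is replaced by $(q,p,-W)$. The words
\[ (+),\quad(-),\quad(+-),\quad(-+-),\quad(+-+) \]
give $C_{p-1}$, $C_{q-1}$, a hyperplane, $C_p$, and $C_q$, respectively.
\item Let $m$ be the number of connected components of $\{\psi>0\}$. Regard $e^z+h$ as a function on $\R^n$, where $n\geq p+q+2$. Its zero set is isotopic to $C_{q-1}$ if $m=0$, to a hyperplane if $m=1$, to $C_q$ if $m=2$, and to $Y_q(m)$ if $m\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\psi_1$ and $\psi_2$ have simple zeros and the same word. An increasing diffeomorphism $\eta$ of $\R$ that matches their zeros satisfies $\psi_2\circ\eta=\kappa\psi_1$ with $\kappa>0$ smooth. Now rescale $v$ and $w$ by $\sqrt\kappa$. The two symmetries come from reflecting $x$ and from exchanging $v$ with $w$. For the five short words, take $\psi=1,\ -1,\ -x,\ 1-x^2,\ x^2-1$ and apply $(*)$.

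(2) The diffeomorphism $(z,v)\mapsto(\log(e^z+|v|^2),\,e^{-z/2}v)$ absorbs $|v|^2$ into $e^z$. So we may work with $T-\psi(x)-|w|^2$, where $T=e^z>0$. It suffices to show that the class of this function under $\sim$ depends on $\psi$ only through $m$. Indeed, we can then take $\psi=0$, $1$, $x^2-1$, or $P_{W_m}$, and apply $(*)$ in the first three cases.

So let $\psi_1$ and $\psi_2$ have the same $m$. Substituting $T/\kappa(x)$ for $T$ and rescaling $w$, we may multiply $\psi_i$ by any smooth positive function $\kappa$. By analyticity, $\psi_i'\neq0$ on a punctured neighborhood of each endpoint of a component of $\{\psi_i>0\}$, and we keep $\kappa$ constant near such points. We can thus arrange that, on each component, $\psi_i$ tends to $0$ at both ends and has just one critical point, a nondegenerate maximum with value $1$. Then $\pm\sqrt{1-\psi_i}$, with the sign switching at the maximum, is an increasing diffeomorphism from the component onto $(-1,1)$. Matching the components in order gives an increasing diffeomorphism $\eta:\{\psi_1>0\}\to\{\psi_2>0\}$ with $\psi_2\circ\eta=\psi_1$.

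For $\delta>0$, the set $\{\psi_1\geq\delta\}$ is a finite union of compact intervals. So some increasing diffeomorphism $\eta_\delta$ of $\R$ agrees with $\eta$ on it. Choose a locally finite partition of unity $\{\chi_i\}$ on $(0,\infty)$, and numbers $\delta_i>0$, with $\chi_i$ supported in $(\delta_i,\infty)$. For each $T>0$, the map $H_T:=\sum_i\chi_i(T)\eta_{\delta_i}$ is an increasing diffeomorphism of $\R$ that agrees with $\eta$ on $\{\psi_1\geq T\}$. Hence $(x,T)\mapsto(H_T(x),T)$ is a diffeomorphism of the half-plane $T>0$, and it pulls $T-\psi_2$ back to a function with the same signs and zeros as $T-\psi_1$. Zero is a regular value of both functions, so their ratio extends to a smooth positive function. Rescaling $w$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sides}
The sides of the hypersurfaces in Theorem \ref{thm:class} have the homotopy types stated there. Two of these hypersurfaces are isotopic if and only if their sides, taken in a suitable order, have the same Betti numbers.
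\end{lemma}

\begin{proof}
Kinds (a) and (b) are clear. Let $m=m_+(W)\geq1$ and $U:=\{(x,w)\mid|w|^2+P_W(x)>0\}$. Replace $|w|^2$ by $|w|^2-\max\{0,-P_W(x)\}$, keeping $x$ and the direction of $w$. This maps $U$ homeomorphically onto
\[ \big(\R\times(\R^q\setminus\{0\})\big)\cup\big(\{P_W>0\}\times\R^q\big). \]
So $U$ has the homotopy type of $S^{q-1}$ with $m$ cells of dimension $q$ attached by the identity map, that is, of $\bigvee_{m-1}S^q$.

The side $\{|v|^2<|w|^2+P_W\}$ of $X_{p,q}(W)$ deformation retracts onto $U$, and the other side is handled symmetrically. For $W=W_m$, the side $\{e^z<|w|^2+P_W\}$ of $Y_q(m)$ is homeomorphic to the product of $U$ and a Euclidean space. The other side is contractible, as one sees by increasing $z$.

Now suppose a homeomorphism $\Phi$ of $\R^n$ maps one smooth zero set $\{g=0\}$ onto another, $\{h=0\}$. Both functions change sign across their zero sets. So the sign of $g\cdot(h\circ\Phi)$ extends to a locally constant function on $\R^n$, and $\Phi$ maps sides onto sides. Conversely, the Betti numbers of the two sides determine the kind, and they determine $k$ in (b) and $(q,m)$ in (d). In (c) they determine $(p,q,W)$ up to the two symmetries of Lemma \ref{lem:models}(1), because $m_+(W)$ and $m_-(W)$ determine $W$ up to reversal.
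\end{proof}

\section{The Proof of Our Reduction: Theorem \ref{thm:reduce}}\label{sec:reduce}
We keep the notation from the proof of Theorem \ref{thm:normal}. Here $d_\pm=t_\pm-1$ and $d_0=1$, so that theorem gives the stated normal form with $\psi=f_--f_+$. It remains to compare $\psi$ with $\phi_c$.

Identify $L$ with $\R$ using its basis vector, so that the inner product of $\alpha\in L$ with $y$ is $\alpha x$. The sets $I_\pm:=L\cap\conv\cA_\pm$ are compact intervals with $0$ in their interiors. For $\alpha\in I_\pm$, let $u_j(\alpha)$, $j\in J_\pm$, be the barycentric coordinates of $\alpha$ in the simplex $\conv\cA_\pm$, and put
\[ E_\pm(\alpha):=\sum_{j\in J_\pm}u_j(\alpha)\log\frac{u_j(\alpha)}{|c_j|}. \]
The $u_j$ are affine and are positive inside $I_\pm$, and at each endpoint of $I_\pm$ one of them vanishes. So $E_\pm''>0$ inside $I_\pm$, and $E_\pm'$ maps the interior of $I_\pm$ onto $\R$.

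As $\alpha$ runs over $\Delta:=I_+\cap I_-$, the vector $u(\alpha)$ traces the segment $\{u\in K\mid\sum_{j\in J_+}u_j=1\}$. We may use this segment in Definition \ref{dfn:word}, and then $\phi_c=E_+-E_-$ on $\Delta$. An end of $\Delta$ is mixed when it is an endpoint of both intervals. It is pure with sign $\pm$ when it is an endpoint of $I_\pm$ only.

By Jensen's inequality, every probability vector $(u_j)_{j\in J_\pm}$ satisfies
\[ F_\pm(y)\geq\sum u_j\,(a_j\cdot y)-\sum u_j\log\frac{u_j}{|c_j|}. \]
Equality holds for $u_j=|c_j|e^{a_j\cdot y-F_\pm(y)}$, in which case $\sum u_ja_j=\nabla F_\pm(y)$. If $y_\pm$ minimizes $F_\pm(x,\cdot)$, this gradient lies in $L$. Therefore
\begin{equation}\label{eq:leg}
f_\pm(x)=\max_{\alpha\in I_\pm}\big(\alpha x-E_\pm(\alpha)\big),\qquad\text{and so}\qquad f_\pm'=(E_\pm')^{-1}.
\end{equation}
It follows that $\psi'(x)=0$ if and only if $E_+'(\alpha)=E_-'(\alpha)=x$ for some $\alpha$ inside $\Delta$, and then $\psi(x)=\phi_c(\alpha)$. Thus \emph{the critical points of $\psi$ and $\phi_c$ correspond bijectively, in the same order and with the same critical values}. Now $Z_\R(g)$ is smooth exactly when $0$ is not a critical value of $\psi$, so the smoothness criterion follows.

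If $\phi_c$ is constant, then both ends are mixed by \eqref{eq:slope}, and \eqref{eq:leg} shows that $\psi$ is the same constant. Otherwise $\phi_c$ has finitely many critical points, since $\phi_c''$ is rational. Hence so does $\psi$. Let $\gamma_1,\ldots,\gamma_k$ be the common list of critical values, in order. By monotonicity between critical points, the word of $\psi$ is the word of
\[ \psi(-\infty),\ \gamma_1,\ \ldots,\ \gamma_k,\ \psi(+\infty). \]
To find the limits, let $\alpha_\pm:=\max I_\pm$. By \eqref{eq:leg}, as $x\to+\infty$,
\[ \psi(x)=(\alpha_--\alpha_+)x+E_+(\alpha_+)-E_-(\alpha_-)+o(1). \]
So $\psi(+\infty)$ is the value of $\phi_c$ at the right end if that end is mixed, and is $\eps\cdot\infty$ if that end is pure with sign $\eps$. The same holds for $\psi(-\infty)$ and the left end.

On the other hand, $W(g)$ is the word of the same list with the value of $\phi_c$ at each pure end inserted next to the corresponding entry $\eps\cdot\infty$. By \eqref{eq:slope}, each inserted value lies between its two neighbors, so inserting it does not change the word. Hence $\psi$ has word $W(g)$. The final assertion of the theorem now follows from Lemma \ref{lem:models}(1). \qed

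\section{Counting Isotopy Types: Proving Theorems \ref{thm:main} and \ref{thm:class}}\label{sec:count}
From now on $t=n+3$ and $d(\cA)=n$. We first fix $(\cA,\sigma)$ and prove two things: every smooth $Z_\R(g)$ appears in Theorem \ref{thm:class}, and the bound of Theorem \ref{thm:main}(1) holds. We may replace $g$ by $-g$ whenever convenient.

\medskip\noindent
{\bf Case 1: $(\cA,\sigma)$ is not interlaced.} If all signs are equal, then $Z_\R(g)=C_{-1}$. In the situation of Lemma \ref{lem:sep}(1), $Z_\R(g)$ is isotopic to a hyperplane. So assume that $g\sim e^z+g_S$ as in Lemma \ref{lem:sep}(2). Note that $g_S$ may have singular zeros.

The spectrum of $g_S$ has some dimension $n'\leq n-1$ and is interlaced. Its affine relations are relations of $\cA$, so $\#S\leq n'+3$. Apply Theorem \ref{thm:normal} to $g_S$, viewed as a sum in $n'$ variables, and absorb the positive factor by translating $z$. We get
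\[ g\sim e^z+|v|^2-|w|^2-\psi(x),\qquad v\in\R^p,\ w\in\R^q,\ x\in\R^{d_0},\ d_0\leq1, \]
where $p$, $q$, and $d_0$ depend only on $(\cA,\sigma)$.

If $d_0=0$, then $\psi$ is a constant. Absorbing $|v|^2$ into $e^z$ and using $(*)$, we get a hyperplane when $\psi>0$ and $C_{q-1}$ when $\psi\leq0$.

If $d_0=1$, then $\#S=n'+3$, the signed spectrum of $g_S$ is crossing, and $p+q\leq n-2$. By Lemma \ref{lem:models}(2), the isotopy type is determined by the number $m$ of components of $\{\psi>0\}$. Suppose $m\geq1$. For small $\delta>0$, the word of $\psi-\delta$ contains $W_m$. Multiplying the positive coefficients of $g_S$ by $e^\delta$ replaces $\psi=f_--f_+$ by $\psi-\delta$, so Theorem \ref{thm:reduce} and Proposition \ref{prop:word}(1) apply to this word. They give
\[ m\leq p+2\leq n-q\qquad\text{and}\qquad m-1\leq q+2. \]
So $Z_\R(g)$ is of kind (a), (b), or (d). Also $2m-1\leq n+2$, so there are at most $\lfloor(n+5)/2\rfloor\leq n+2$ types.

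\medskip\noindent
{\bf Case 2: $(\cA,\sigma)$ is interlaced but not crossing.} Here $d_0=0$, so $\psi$ is a constant, which is nonzero by smoothness. By $(*)$, the only possible types are $C_{d_+-1}$ and $C_{d_--1}$.

\medskip\noindent
{\bf Case 3: $(\cA,\sigma)$ is crossing.} The isotopy type is that of $X_{p,q}(W(g))$, where $p+q=n-1$. It is of kind (a) or (b) if $|W(g)|\leq3$. Otherwise it is of kind (c), by Proposition \ref{prop:word}(1).

If some end is pure, it fixes an end letter of $W(g)$, so $W(g)$ is determined by its length. With exactly one pure end, Proposition \ref{prop:word}(2) leaves at most $n+2$ lengths. With two pure ends the parity of the length is also fixed, which leaves at most $\lfloor(n+4)/2\rfloor$ lengths.

Now suppose both ends are mixed, and assume $p\geq q$. If $p=q$, then $W$ and $-W$ give the same type. So the type depends only on $|W(g)|\leq n+1$. If $p>q$, Proposition \ref{prop:word}(3) allows only the words of length at most $2q+2$ and one word of length $2q+3$. Up to reversal there is one word of each even length, and there are two of each odd length. So we have at most
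\[ (q+1)+2(q+1)+1=3q+4 \]
types. There are three subcases.
\begin{itemize}
\item If $p\geq q+2$, then $n\geq2q+3$, so $3q+4\leq\lfloor3n/2\rfloor$.
\item If $p=q+1$ and $q\geq1$, then $(+)$ and $(+-+)$ are both among the words counted, and both give $C_q$. This leaves at most $3q+3=3n/2$ types.
\item If $(p,q)=(1,0)$, then $3q+4=4=n+2$.
\end{itemize}
This proves the bound in Theorem \ref{thm:main}(1) and the first assertion of Theorem \ref{thm:class}.

\medskip\noindent
{\bf Combinatorially simplicial spectra.} Here Lemma \ref{lem:sep}(2) cannot apply, since it would give a proper face carrying an affine relation. So Case 1 gives one type, and Case 2 gives at most $2\leq\lfloor(n+3)/2\rfloor$.

In Case 3 both ends are pure. To see this, suppose $\theta_i=\theta_j$ and $\sigma_i=-\sigma_j$. The vector with entries $1/\rho_i$ and $1/\rho_j$ in positions $i$ and $j$, and zeros elsewhere, is orthogonal to every $\sigma\odot u(s)$. So it lies in the row space of $\hA$. The other $n+1$ columns then lie on a proper face, which is a contradiction.

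Thus $W(g)$ is determined by its length, which is at most $n+3$ and has fixed parity. This gives at most $\lfloor(n+3)/2\rfloor$ words, unless $n$ is even and a word of length $n+3$ occurs. In that case there are at most $n/2+2$ words, and we may assume that their end letters are $+$. Proposition \ref{prop:word}(1) then forces $t_+=t_-+1$, so $(+)$ and $(+-+)$ give the same type. This proves the bound in Theorem \ref{thm:main}(2).

\subsection{Proof of the Matching Lower Bounds}
We first show that one set of masses can realize every word permitted by the rule of signs.

\begin{lemma}\label{lem:real}
Let $W$ be a word of length $N\geq3$, and let $-1=\tau_1<\cdots<\tau_N=1$ be rational. Then there are nonzero rational $M_1,\ldots,M_N$, with word $W$ and satisfying \eqref{eq:mom}, such that the function $\phi_0$ of \eqref{eq:phi0} has the following property. For each nonempty subword $W'$ of $W$ there is an affine function $\ell$ such that $\phi_0+\ell$ has word $W'$ and has no multiple zero in $(-1,1)$.
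\end{lemma}

\begin{proof}
Fix points $-1=s_1<\cdots<s_{N-1}=1$. Require \eqref{eq:mom}, and require that $\phi:=\phi_0+\ell$ vanish at every $s_i$. These are $N+1$ homogeneous linear conditions on the $N+2$ unknowns $(M,\ell)$, so there is a nonzero solution. It has $M\neq0$, since a nonzero affine function cannot have two zeros.

By Rolle's Theorem, $\phi''$ has at least $N-3$ zeros in $(-1,1)$. Lemma \ref{lem:rule}, applied to the nonzero $M_i$, shows that they have at least $N-1$ sign changes. So all the $M_i$ are nonzero and they alternate in sign. After negating $(M,\ell)$ if necessary, their word is $W$. Lemma \ref{lem:rule} and Rolle's Theorem also show that $s_2,\ldots,s_{N-2}$ are simple zeros and are the only zeros of $\phi$ in $(-1,1)$. Near $s=1$ we have
\[ \phi(s)=M_N(1-s)\log(1-s)+O(1-s), \]
which has the sign of $-M_N$. Hence the word of $\phi$ is $W^\circ$, the word $W$ with its first and last letters removed. Now perturb $M$ to a rational solution of \eqref{eq:mom}, adjusting $\ell$ to keep $\phi(\pm1)=0$. The word of $\phi$ still contains $W^\circ$.

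Let $W'$ have first letter $\eps_-$ and last letter $\eps_+$. Let $\mathcal O$ be the convex open set of affine functions $\ell$ such that $\phi_0+\ell$ has sign $\eps_\pm$ at $\pm1$. Let $r(\ell)$ be the number of sign changes of $\phi_0+\ell$. On $\mathcal O$ we have $r\equiv|W'|-1\pmod2$. Adding to $\phi$ a small affine function with sign $\eps_\pm$ at $\pm1$ shows that $r\geq|W'|-1$ on a nonempty open subset of $\mathcal O$. Taking $\ell$ to be a large multiple of $\pm1$ or $\pm s$ gives a point of $\mathcal O$ where $r\leq1$ and there is no multiple zero.

Call $\ell$ \emph{exceptional} if $\phi_0+\ell$ has two multiple zeros, or a zero of order at least $3$, in $(-1,1)$. Only finitely many $\ell$ are exceptional. Indeed, the zeros of $\phi_0''$ are finite in number, and they cut $(-1,1)$ into intervals on which $\phi_0'$ is strictly monotone. On each interval, the tangent line of slope $x$ touches the graph at a single point $s(x)$, and its intercept has derivative $-s(x)$ with respect to $x$. So for two different intervals the difference of the intercepts is strictly monotone, and the two arcs have at most one common tangent.

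The non-exceptional points of $\mathcal O$ therefore form a connected set. Near such a point $\ell$, the function $r$ takes only the values $r(\ell)$ and $r(\ell)+2$. If $r$ omitted the value $|W'|-1$, then $\{r<|W'|-1\}$ and $\{r>|W'|-1\}$ would disconnect this set. So $r(\ell)=|W'|-1$ for some non-exceptional $\ell\in\mathcal O$. If $\phi_0+\ell$ has a double zero, adding a small constant of the appropriate sign removes it without changing $r$.
\end{proof}

To turn these masses into a spectrum, we \emph{split} them. That is, we write each $M_i$ as a sum of one or more nonzero rationals $\sigma_j\rho_j$, with $\rho_j>0$ and $\theta_j:=\tau_i$, using $t=n+3$ summands in all. We require that
\begin{enumerate}
\item[(i)] each sign occurs among the summands of at least two different masses, and
\item[(ii)] no mass has more than $t-3$ summands.
\end{enumerate}
By \eqref{eq:mom}, the plane spanned by $(\sigma_j\rho_j)_j$ and $(\sigma_j\rho_j\theta_j)_j$ is orthogonal to $(1,\ldots,1)$. This plane is rational, so it equals $\ker\hA$ for some $\cA\in\Z^{n\times t}$ with $d(\cA)=n$. A nonzero vector in the plane vanishes at the summands of at most one mass. So (ii) implies that the columns of $\cA$ are distinct, and (i) implies that $\cA_+$ and $\cA_-$ are affinely independent. Thus $(\cA,\sigma)$ is crossing, with segment $u_j(s)=\rho_j(1-\theta_js)$. By \eqref{eq:ell}, Lemma \ref{lem:real}, and Theorem \ref{thm:reduce}, we conclude:
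\begin{quote}
\emph{Every nonempty subword of $W$ whose end letters agree with the signs of the pure ends equals $W(g)$ for some $g$ with spectrum $\cA$, sign vector $\sigma$, and smooth real zero set.}
\end{quote}
Conditions (i) and (ii) are immediate in each construction below. We tell the resulting types apart by Lemmas \ref{lem:models}(1) and \ref{lem:sides}.

\medskip\noindent
{\bf Sharpness of Theorem \ref{thm:main}(1).} For even $n=2q+2$, take $W=(-+\cdots+-)$ of length $N=2q+3$. Split each of $M_1$ and $M_N$ into one positive and one negative summand. Both ends are mixed, $t_-=q+2$, and $p=q+1$. Up to reversal we obtain $3q+4$ words. Since $p\neq q$, those of length at least $4$ give distinct types of kind (c). Among the shorter words, the only coincidence is between $(+)$ and $(+-+)$, and the latter is a subword of $W$ only when $q\geq1$. So we get $4$ types for $n=2$, and $3q+3=3n/2$ types for $n\geq4$.

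For odd $n=2q+3\geq5$, use the same construction, and also split $M_2$ into two positive summands. Now $p=q+2$, so $C_{q-1}$, $C_q$, $C_{p-1}$, and $C_p$ are all different. We get $3q+4=\lfloor3n/2\rfloor$ types.

For $n=3$, take $W=(+-+-+)$ and split $M_1$ into one positive and one negative summand. Then $p=q=1$, and only the right end is pure. The five subwords ending in $+$ give $C_0$, a hyperplane, $C_1$, and two different types of kind (c).

\medskip\noindent
{\bf Sharpness of Theorem \ref{thm:main}(2).} Take $N=n+3$ and split nothing. Every nonzero affine relation then involves at least $n+2$ columns, so $\cA$ is combinatorially simplicial. We obtain a word of each length $n+3,n+1,\ldots$, down to $2$ or $3$. There are $\lfloor(n+3)/2\rfloor$ of these. For a word of length $k\geq2$, the reduced Betti numbers of the two sides sum to $k-2$, so the types are distinct. This completes the proof of Theorem \ref{thm:main}. \qed

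\medskip\noindent
{\bf Completing the proof of Theorem \ref{thm:class}.} To realize $X_{p,q}(W)$ of kind (c), start from $W$ and split masses into summands of their own sign until $t_+=p+2$ and $t_-=q+2$. To realize $Y_q(m)$, first realize $X_{n-q-2,q}(W_m)$ in $n-1$ variables in this way. Then add the term $e^{y_n}$ and apply Lemma \ref{lem:models}(2).

For $0\leq k\leq n-1$, let $G:=e^{2y_1}+e^{-y_1-\cdots-y_{k+1}}+\sum_{i\leq k+1}e^{y_i}$, and choose $\gamma>\min G$. By Lemma \ref{lem:morse} and $(*)$, the $(n+3)$-term sum $G-\gamma-\sum_{i>k+1}e^{y_i}$ realizes $C_k$. Positive coefficients give $C_{-1}$. A single negative coefficient, placed at a vertex of the convex hull, gives a hyperplane by Lemma \ref{lem:sep}(1).

Lemma \ref{lem:sides} gives the assertions about sides, so it only remains to count. Kinds (a) and (b) contribute $n+2$ types. In kind (c) we may assume $p\geq q$, and we count pairs $(m_+,m_-)$ with $|m_+-m_-|\leq1$ in the stated range. There are $3q+2$ when $p>q$. When $p=q$ there are $2q+1$, up to exchanging $m_+$ and $m_-$. Kind (d) contributes
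\[ \sum_{q=0}^{n-3}\min\{n-q-2,\,q+1\}=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor. \]
The total is $2+(5k^2+3k)/2$ for $n=2k$, and $4+(5k^2+9k)/2$ for $n=2k+1$. These are the stated numbers. \qed

\subsection{Letting the Signs Vary: Corollary \ref{cor:signs}}
Kinds (a) and (b) contribute at most $n+2$ types, so we must bound the others by $3n/2$. Let $\beta_j$ be the rows of $B$, and let $S_0:=\{j\mid\beta_j\neq0\}$. By Cases 1--3, a type of kind (c) or (d) comes from a crossing sum $g_S$ whose spectrum carries all the affine relations of $\cA$. So $S=S_0$. Kind (c) arises only if $S_0=\{1,\ldots,t\}$, and kind (d) only if not. Up to a global sign, the signs on $S_0$ are those of $(\beta_j\cdot\lambda)_{j\in S_0}$ on one of the arcs into which the equations $\beta_j\cdot\lambda=0$, $j\in S_0$, cut the real projective line.

On each arc, $\phi_c$ differs from $\sum_{j\in S_0}(\beta_j\cdot\lambda)\log|\beta_j\cdot\lambda|$ by a linear function of $\lambda$. The Hessian of this sum is $\sum_{j\in S_0}\beta_j^\top\beta_j/(\beta_j\cdot\lambda)$. It is symmetric and annihilates $\lambda$, so it equals
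\[ \frac{Q(\lambda)}{\prod_{j\in S_0}(\beta_j\cdot\lambda)}\begin{bmatrix}\lambda_2^2&-\lambda_1\lambda_2\\-\lambda_1\lambda_2&\lambda_1^2\end{bmatrix} \]
for a binary form $Q$ of degree $\#S_0-3\leq n$. (This is essentially the count of cusps in \cite{RR}.) If $Q=0$, then all sign words have length at most $2$, and kinds (c) and (d) do not occur.

Otherwise, consider an arc containing $\nu$ zeros of $Q$. These are the zeros of $\phi_c''$, so by Proposition \ref{prop:word} the sign words for this arc have length at most $\nu+3$. Up to reversal, at most $3\nu/2$ words have length between $4$ and $\nu+3$, which bounds the number of types of kind (c). For kind (d) we need $m\geq3$ and $2m-1\leq\nu+3$, and there are two choices for the common sign outside $S_0$. This gives at most $\nu$ types. The numbers $\nu$ sum to at most $n$ over all arcs, so we are done. \qed

\begin{rem}
Theorem \ref{thm:class} also determines the homology of $Z_\R(g)$ itself. By Mayer--Vietoris, the reduced homology of a nonempty smooth $Z_\R(g)$ is the direct sum of the reduced homologies of its sides. So for near-circuits the maximal sum of the Betti numbers is exactly $n+2$. Reading off the cases $p=0$ and $q=0$ gives at most $3$ connected components, which recovers the bound of \cite{DRR} for smooth zero sets. For $t\geq n+4$, Theorem \ref{thm:normal} still reduces the interlaced case to a function of at most $t-n-2$ variables, but we have not attempted an exact count there. \dia
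\end{rem}

\end{document}
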